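\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{A short proof of the uniqueness of $c$-duality for ball-bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ball-bodies are the intersections of Euclidean unit balls in $\R^n$. Artstein-Avidan and Florentin showed that for $n\ge2$ every order isomorphism of this class comes from a rigid motion, so that $c$-duality is essentially its only duality. Their proof rests on the Beckman--Quarles theorem. We give a one-page proof which uses no rigidity theorem. Its geometric input is that tangent balls meet in one point, and that the intersection of two equal balls is centrally symmetric. We also show by examples that the result fails in dimension one, and that it fails for bijections which preserve inclusion in one direction only.
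\end{abstract}

\section{Definitions and Basic Facts}\label{sec:def}

This note concerns the class of ball-bodies, studied at length by Artstein-Avidan and Florentin in \cite{AF}. Our aim is a simpler proof of their uniqueness theorem \cite[Theorem 2.1]{AF}, which determines the symmetries of this class as a partially ordered set. Throughout, $\|\cdot\|$ is the Euclidean norm, $B(x,r)$ is the closed ball with center $x$ and radius $r$, and a rigid motion is a map $x\mapsto x_0+Ux$ with $x_0\in\R^n$ and $U\in O(n)$.

\begin{definition}
The $c$-dual of a set $A\subseteq\R^n$ is
\[ A^c=\bigcap_{x\in A}B(x,1), \]
where $\emptyset^c=\R^n$. Sets of this form are called ball-bodies, and $\Sn$ is the family of all of them.
\end{definition}

The family $\Sn$ is closed under intersections. It contains $\emptyset$, $\R^n$, and the balls $B(x,r)=B(x,1-r)^c$ for $0\le r\le1$, in particular all singletons. Directly from the definition, $A\mapsto A^c$ reverses inclusion, commutes with rigid motions, and satisfies $A\subseteq A^{cc}$. It follows that $A^{ccc}=A^c$, so $c$-duality is an involution of $\Sn$.

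\begin{definition}\label{def:iso}
A bijection $F:\Sn\to\Sn$ is called order preserving, or an order isomorphism, if for all $K,L\in\Sn$
\[ K\subseteq L\iff F(K)\subseteq F(L). \]
It is called order reversing if instead $K\subseteq L\iff F(K)\supseteq F(L)$.
\end{definition}

This is the sense in which the terms are used in \cite{AF}, where the proof applies the hypothesis to both $F$ and $F^{-1}$. Proposition \ref{prop:oneway} shows that both implications are needed.

\section{Uniqueness of the $c$-duality}\label{sec:main}

Polarity of convex bodies \cite{BS} and the Legendre transform \cite{AM} are each determined, up to obvious modifications, by the fact that they reverse order. The next theorem gives the corresponding statement for $c$-duality (Corollary \ref{cor:dual}). For its counterparts with the Hausdorff metric in place of the order, see \cite{ACF1,ACF2}.

\begin{thm}[Artstein-Avidan and Florentin]\label{thm:main}
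Let $n\ge2$. A map $F:\Sn\to\Sn$ is an order preserving bijection if and only if there are $x_0\in\R^n$ and $U\in O(n)$ such that
\[ F(K)=x_0+UK\qquad\text{for all }K\in\Sn. \]
\end{thm}

The proof in \cite{AF} extracts a point map from $F$, shows that it preserves the distance $2$, and then invokes the theorem of Beckman and Quarles \cite{BQ}: for $n\ge 2$, a map of $\R^n$ into itself which preserves one positive distance is a rigid motion. The difficulty lies in that last step. Elementary proofs of it were given by Benz \cite{Benz} and Totik \cite{Totik}, among others. The usual method is to produce further preserved distances from configurations of regular simplices, and to use them to approximate an arbitrary distance.

The Beckman--Quarles theorem is stronger than what is needed here, since our point map is a bijection which preserves the relation $\|x-y\|\le2$ in both directions. We use this relation to prove directly that the map is additive, up to a translation.

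\subsection{Order isomorphisms are rigid motions}

The argument consists of two lemmas. The first begins, as in \cite{AF}, with the standard passage to singletons.

\begin{lem}\label{lem:point}
Let $F:\Sn\to\Sn$ be an order isomorphism. There is a bijection $f:\R^n\to\R^n$ such that $F(K)=f(K)$ for all $K\in\Sn$, and for all $x,y\in\R^n$
\begin{equation}\label{eq:nbr}
\|x-y\|\le2\iff\|f(x)-f(y)\|\le2.
\end{equation}
\end{lem}

\begin{proof}
The map $F$ fixes the least element $\emptyset$ and the greatest element $\R^n$. It permutes the minimal elements of $\Sn\setminus\{\emptyset\}$, which are the singletons, so $F(\{x\})=\{f(x)\}$ for a bijection $f$. Then $x\in K$ if and only if $f(x)\in F(K)$, that is, $F(K)=f(K)$. Finally, two points are at distance at most $2$ exactly when some ball-body other than $\R^n$ contains both, and this gives \eqref{eq:nbr}.
\end{proof}

\begin{lem}\label{lem:linear}
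Let $n\ge2$, and let $f:\R^n\to\R^n$ be a bijection satisfying \eqref{eq:nbr} and $f(0)=0$. Then $f\in O(n)$.
\end{lem}

\begin{proof}
Call two points \emph{neighbors} if their distance is at most $2$. Fix $w$ with $\|w\|=2$ and put
\[ D(x)=f(x+w)-f(x). \]
We claim that $D$ is constant.

The balls $B(x-w,2)$ and $B(x+w,2)$ are tangent, so $x$ is the only common neighbor of $x-w$ and $x+w$. Since $f$ is a bijection satisfying \eqref{eq:nbr}, $f(x)$ is the only common neighbor of $a=f(x-w)$ and $b=f(x+w)$. But the reflected point $a+b-f(x)$ is also a common neighbor of $a$ and $b$. Hence $a+b-f(x)=f(x)$, which says that $D(x)=D(x-w)$. This holds for every $x$, and therefore
\begin{equation}\label{eq:prog}
f(x+kw)=f(x)+kD(x),\qquad k=1,2,\dots
\end{equation}
If $x$ and $y$ are neighbors, then so are $x+kw$ and $y+kw$. By \eqref{eq:nbr} and \eqref{eq:prog},
\[ \big\|f(x)-f(y)+k\big(D(x)-D(y)\big)\big\|\le2\qquad\text{for all }k\ge1, \]
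which forces $D(x)=D(y)$. Any two points are joined by a finite chain of neighbors, so $D$ is constant, equal to $D(0)=f(w)$. We have proved
\begin{equation}\label{eq:add}
f(x+w)=f(x)+f(w)\qquad\text{whenever }\|w\|=2.
\end{equation}

Every $y\in\R^n$ is a finite sum $\sum w_i$ of vectors of norm $2$. Indeed, it suffices to see this for $\|y\|\le4$, and then $y=(y/2+v)+(y/2-v)$ with $v\perp y$ and $\|v\|^2=4-\|y\|^2/4$. Such a $v$ exists because $n\ge2$. Repeated use of \eqref{eq:add} now gives
\[ f(x+y)=f(x)+\sum f(w_i)=f(x)+f(y). \]
Thus $f$ is additive, and so $f(qx)=qf(x)$ for rational $q$. Applying \eqref{eq:nbr} to $qx$ and $0$, we see that $q\|x\|\le2$ if and only if $q\|f(x)\|\le2$, for every rational $q>0$. Hence $\|f(x)\|=\|x\|$. Being additive and norm preserving, $f$ is continuous, therefore linear, and therefore orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
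Given an order isomorphism $F$, take $f$ from Lemma \ref{lem:point} and apply Lemma \ref{lem:linear} to $f-f(0)$. Conversely, a rigid motion and its inverse both map intersections of unit balls to intersections of unit balls, and both preserve inclusion.
\end{proof}

\subsection{Order reversing bijections, and some remarks}

\begin{cor}\label{cor:dual}
Let $n\ge2$. The order reversing bijections of $\Sn$ are exactly the maps $T(K)=g(K^c)$, where $g$ is a rigid motion. Such a map is an involution if and only if $g\circ g$ is the identity.
\end{cor}

\begin{proof}
A map $T$ is an order reversing bijection if and only if $K\mapsto T(K^c)$ is an order isomorphism, so the first assertion follows from Theorem \ref{thm:main}. Since $g$ commutes with $c$-duality, $T(T(K))=g(g(K))$, which gives the second.
\end{proof}

\begin{rem}
The statement of Lemma \ref{lem:linear} is not new, and the ideas in its proof have precedents. Locating a midpoint through the central symmetry of an intersection of two balls goes back to Mazur and Ulam \cite{MU}. Preservation of arithmetic progressions is a familiar step in theorems of Beckman--Quarles type, see \cite{Benz,BB}. The closest work we know is that of Balister, Bollob\'as, Gunderson, Leader and Walters \cite{BBGLW}, who classify the bijections of a finite dimensional normed space which preserve the integer part of distances. The plan of following the map in the directions of extreme points of the ball, and then passing to finite sums of such points, is theirs \cite[Sections 5 and 6]{BBGLW}. Our contribution is to reduce Theorem \ref{thm:main} to \eqref{eq:nbr}, and to carry out this plan from \eqref{eq:nbr} alone. We need no preliminary proof that $f$ is continuous or preserves any exact distance, and no theorem saying that isometries are affine.
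\end{rem}

\begin{rem}
The same proof works in every strictly convex real normed space of dimension at least two, finite or infinite, with $U$ a surjective linear isometry. Strict convexity guarantees that tangent balls meet in one point. Orthogonality was used only to split a vector $y$ with $\|y\|\le4$ into two vectors of norm $2$. For this, let $w$ run over the vectors of norm $2$ in a two dimensional subspace containing $y$. The continuous function $\|y-w\|$ takes the values $\big|\|y\|-2\big|\le2$ and $\|y\|+2\ge2$ on this curve, so it also takes the value $2$.
\end{rem}

\section{Appendix - two counterexamples}\label{sec:examples}

The examples in this section are not used in the proof above. They show that Theorem \ref{thm:main} extends neither to $n=1$ nor to a one-sided version of Definition \ref{def:iso}.

\subsection{Dimension one}

Maps of the following kind are well known, see for instance \cite[Section 1]{BBGLW}.

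\begin{exm}
The class $\mathcal S_1$ consists of $\emptyset$, $\R$, and the closed intervals of length at most $2$. The function $f(x)=x+\frac14\sin(\pi x)$ is an increasing homeomorphism of $\R$ with $f(x+2)=f(x)+2$. It therefore induces an order isomorphism of $\mathcal S_1$, although it is not a rigid motion.
\end{exm}

\subsection{Preserving inclusion in one direction}

\begin{prop}\label{prop:oneway}
Let $n\ge2$. There is a bijection $F:\Sn\to\Sn$, not induced by a rigid motion, such that $K\subseteq L$ implies $F(K)\subseteq F(L)$.
\end{prop}

\begin{proof}
We construct an increasing injection, and make it surjective by changing it on singletons and unit balls. Let $\cP=\Sn\setminus\{\emptyset,\R^n\}$, $\delta=1/200$, and $E=\{x\in\R^n:x_1\in3\mathbb Z\}$. Both $K\mapsto K^c$ and $K\mapsto\delta K$ map $\cP$ injectively into itself. Define $\Phi:\cP\to\cP$ by
\[
\Phi(K)=\begin{cases}\delta K,& K\cap E=\emptyset,\\ \big(\delta (K^c)\big)^c,& K\cap E\ne\emptyset.\end{cases}
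\]
Each of the two formulas is injective and increasing in $K$, and the triangle inequality gives
\begin{equation}\label{eq:big}
\big(\delta (K^c)\big)^c\supseteq\delta K+B(0,1-\delta).
\end{equation}
Hence $\Phi$ is increasing. It is also injective, since the first formula produces sets of diameter at most $2\delta$, and the second produces sets of diameter at least $2-2\delta$.

Call a pair $(K,L)\in\cP\times\cP$ \emph{admissible} if $L=\Phi(K)$, or $K$ is a singleton and $L\subseteq\Phi(K)$, or $K$ is a unit ball and $L\supseteq\Phi(K)$. We claim that for each $L\in\cP$ there are continuum many $K$ with $(K,L)$ admissible.

If $L$ has diameter at most $1/2$, pick $z\in L$. By \eqref{eq:big}, each of the continuum many points $x\in E\cap B(z/\delta,5)$ satisfies
\[ L\subseteq B(z,1/2)\subseteq B(\delta x,1-\delta)\subseteq\Phi(\{x\}). \]
Otherwise the convex set $L$ contains two points $z\pm u$ with $\|u\|=1/4$. If $B(a,1)\supseteq L$, the parallelogram law gives $\|a-z\|^2\le15/16<(31/32)^2$. As $L$ is an intersection of unit balls, $L\supseteq B(z,1/32)$. Each of the continuum many points $x\in B(z/\delta,5)$ at distance more than $1$ from $E$ then satisfies
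\[ \Phi(B(x,1))=B(\delta x,\delta)\subseteq B(z,6\delta)\subseteq L. \]
This proves the claim.

The members of $\cP$ are closed sets, so $\cP$ has the cardinality of the continuum. Well-order it so that every element has fewer than continuum many predecessors. By the claim and transfinite recursion, there is an injection $\Psi:\cP\to\cP$ with $(\Psi(L),L)$ admissible for all $L$. The Cantor--Schr\"oder--Bernstein construction now yields a bijection $F:\cP\to\cP$, equal to $\Phi$ on $\bigcup_{j\ge0}(\Psi\circ\Phi)^j(\cP\setminus\Psi(\cP))$ and to $\Psi^{-1}$ elsewhere. Every pair $(K,F(K))$ is admissible.

If $K\subsetneq L$ are in $\cP$, then $K$ is not a unit ball and $L$ is not a singleton, so
\[ F(K)\subseteq\Phi(K)\subseteq\Phi(L)\subseteq F(L). \]
Setting $F(\emptyset)=\emptyset$ and $F(\R^n)=\R^n$, we get an increasing bijection of $\Sn$. It sends a ball of radius $1/2$ disjoint from $E$ to a ball of radius $\delta/2$, so it is not induced by a rigid motion.
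\end{proof}

\end{document}
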